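\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}
\def\bA{\mathbf{A}}\def\bD{\mathbf{D}}\def\bE{\mathbf{E}}
\def\bU{\mathbf{U}}\def\bV{\mathbf{V}}
\def\K{\mathcal{K}}\def\M{\mathcal{M}}\def\cS{\mathcal{S}}\def\T{\mathcal{T}}
\def\cZ{\mathcal{Z}}\def\cD{\mathcal{D}}\def\cV{\mathcal{V}}
\def\disc{\operatorname{disc}}\def\Aut{\operatorname{Aut}}
\def\rk{\operatorname{rk}}\def\tr{\operatorname{tr}}
\def\tO{\tilde O}\def\eps{\varepsilon}

\begin{document}

\title[Real representatives in arbitrary degree]{Real representatives of equisingular strata of $K3$-surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
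\subjclass[2020]{Primary 14J28; Secondary 14J10, 14J17, 14P25}
\keywords{$K3$-surface, simple singularity, real structure, spinor norm}

\begin{abstract}
We prove that, in every degree, a real equisingular family of polarized $K3$-surfaces with total Milnor number $\mu\le16$ contains a real surface. This bound is sharp. For nonspecial families we find all exceptions with $\mu\ne18$: they form two infinite series, starting in degrees $8$ and $16$. In a set of degrees of positive density there are no nonspecial exceptions at all. The proofs use no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb{C}$, and all lattices are nondegenerate.

\subsection{Motivation and historical remarks}
An equisingular family preserved by complex conjugation need not have a real member. For $K3$-surfaces this was discovered by Akyol and Degtyarev~\cite{AD}, whose example is the family of plane sextics with singularities $\bA_7\oplus\bA_6\oplus\bA_5$. G\"une\c{s} Akta\c{s}~\cite{GA1} showed that there are exactly two such families of nonspecial quartics, with singularities
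\[
\bA_7\oplus\bA_6\oplus\bA_3\oplus\bA_2\quad\text{and}\quad\bD_7\oplus\bA_6\oplus\bA_3\oplus\bA_2 .
\]
A recent theorem of Degtyarev and G\"une\c{s} Akta\c{s} \cite[Theorem 1.1]{GA3} covers all simple quartics and adds one special family, $\bA_7\oplus\bA_5\oplus\bA_3\oplus\bA_2\oplus\bA_1$.

The results on quartics come from a computer search through the complex classification (see~\cite{GA2}, and~\cite{GA4} for degrees up to~$8$). The algorithms of~\cite{GA1,GA3} accept any polarization, but they treat one family at a time. All four examples have total Milnor number~$18$, \emph{i.e.}, one modulus. It is noted in \cite[\S4.2.3]{GA1} that, in all real families with more moduli considered there, a reflection of the transcendental lattice provides a real member. Here we treat all degrees at once and determine the exact range of Milnor numbers in which real members must exist.

\subsection{Principal results}
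Fix $n\ge1$ and consider pairs $(X,h)$, where $X$ is a $K3$-surface and $h$ is a primitive nef class with $h^2=2n$. The curves orthogonal to $h$ span a root lattice $S$, the \emph{set of singularities}; put $\mu=\rk S$. The pairs with a given $S$ form a stratum $\M(S)$ of dimension $19-\mu$. Its \emph{nonspecial} part $\M_1(S)$ is defined by the condition that $S\oplus\Z h$ be primitive in $H_2(X)$. A connected component of a stratum is \emph{real} if it is invariant under complex conjugation. A pair is a \emph{real model} if $X$ has an antiholomorphic involution taking $h$ to~$-h$.

\begin{theorem}\label{th.16}
For any $n\ge1$ and any $S$ with $\mu\le16$, each real component of $\M(S)$, special or not, contains a real model.
\end{theorem}

\begin{theorem}\label{th.17}
For any $n\ge1$ and any $S$ with $\mu\ne18$, each real component of $\M_1(S)$ contains a real model, with the following exceptions:
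\begin{enumerate}
\item $S=\bA_7\oplus2\bA_5$ and $n\equiv\pm4\bmod12$;
\item $S=\bE_7\oplus2\bA_5$ and $n\equiv\pm8\bmod24$.
\end{enumerate}
In these cases $\M_1(S)$ consists of a single real component and has no real models.
\end{theorem}

The exceptions have $\mu=17$, so Theorem~\ref{th.16} is sharp. The first one is a two-dimensional family whose general member is an intersection of three quadrics in $\mathbb{P}^5$. In contrast to sextic curves and quartics, many degrees have no nonspecial exceptions for any~$\mu$.

\begin{theorem}\label{th.18}
Assume that $n$ is divisible by $8\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$ and that some prime $q>19$ occurs in $n$ with an odd exponent. Then each real component of each stratum $\M_1(S)$ contains a real model.
\end{theorem}

For $\mu=19$, Theorem~\ref{th.17} is \cite[Proposition 4.6]{GA1}. In this case the restriction to nonspecial strata is essential.

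\begin{proposition}\label{pr.19}
For $n=3$, the stratum $\M(4\bA_4\oplus\bA_3)$ has a real special component that is not a real model.
\end{proposition}

Together with the examples of~\cite{AD,GA1}, these statements show that \emph{the Milnor numbers of real components without real models are exactly $17$, $18$ and~$19$}. We do not obtain the full list of exceptions in an arbitrary degree: the nonspecial strata with $\mu=18$ (outside Theorem~\ref{th.18}) and the special strata with $\mu\ge17$ are not classified here.

\subsection{Contents of the paper}
Local and global facts on lattices are collected in \S2, and the arithmetical description of the strata is given in \S3. In \S4 we give a local criterion for the existence of a real model and a local obstruction to the reality of a component. The idea of searching for reflections is taken from~\cite{GA1}. The use of spinor norms is that of Miranda and Morrison~\cite{MM}, applied to equisingular strata in~\cite{AD}. Theorem~\ref{th.16} is proved in \S5, and the other statements in \S6.

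\section{Integral lattices}

\subsection{Discriminant forms and reflections}
Our reference is Nikulin~\cite{N2}. We write $[d_1,\dots,d_k]$ for a diagonal form, $\bU$ for the hyperbolic plane, $\bV$ for the even binary form $2(x^2+xy+y^2)$, and $T(m)$ for $T$ with the form multiplied by~$m$. For a finite abelian group $\mathcal F$, let $\mathcal F_p$ be its $p$-primary part and $\mathcal F[p]$ its $p$-torsion. For a prime power $q$, let $\ell_q(\mathcal F)$ be the number of cyclic factors of order divisible by~$q$.

In this section $T$ is an even lattice of signature $(2,\rho-2)$, $\rho\ge3$. Put $T_p=T\otimes\Z_p$ and $\T=\disc T$. The unimodular Jordan component of $T_p$ has rank $r_p=\rho-\ell_p(\T)$, and $r_2$ is even. An odd prime $p$ is called \emph{critical} if $r_p\le1$. The map $O(T_p)\to\Aut\T_p$ is onto \cite[Theorem 1.9.5]{N2}; its kernel is denoted by $\tO(T_p)$.

We say that $\varphi\in\Aut\T$ \emph{admits $d$ at $p$} if $\varphi|_{\T_p}$ is induced by a reflection $t_x\in O(T_p)$, where $x\in T\otimes\Q_p$ and $x^2=d$. Only the square class of $d$ matters. The identity admits each $d\in2\Z_p^\times$ represented by $T_p$, hence all of them if $r_p\ge2$. We call $T_2$ \emph{universal} if it represents all elements of $2\Z_2^\times$.

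Let $\alpha\in\T_p$ have order $q$ and square $2u/q$, where $u$ is a unit. The reflection in any lift $\tilde\alpha\in T_p^\vee$ preserves $T_p$ and induces an automorphism $t_\alpha$ of~$\T_p$. Thus, $t_\alpha$ admits $2qu'$ for some $u'\equiv u\bmod q$. For $q=4$, the substitution $\tilde\alpha\mapsto\tilde\alpha+2\tilde x$ gives the following:
\begin{equation}\label{eq.8}
\text{if $\alpha\cdot x\ne x^2\bmod\Z$ for some $x\in\T[2]$, then all $u'\equiv u\bmod4$ occur.}
\end{equation}

\subsection{The prime $2$}
On $\T[2]$, put $Q(x)=2x^2\in\Z/4$ and call $x$ even or odd according to the parity of $Q(x)$. Let $R$ be the radical of the bilinear form on $\T[2]$, and let $j=\ell_2(\T)-\ell_4(\T)$ be its rank. An element $v\in\T[2]$ is \emph{characteristic} if $v\cdot x=x^2\bmod\Z$ for all $x\in\T[2]$. Such elements form a coset of $R$ and satisfy $Q(v)\equiv j\bmod2$.

If $r_2=0$, we write
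\[
T_2=T'(2),\qquad T'=J\oplus T''(2),
\]
where $J$ is unimodular of rank~$j$. Let $j_1$ be the rank of the unimodular Jordan component of~$T''$. Then $\T[2]=T'/2T'$, $R=T''/2T''$, and $Q$ is the square in $T'$ modulo~$4$. Denote by $\Lambda\subset(\Z/8)^\times$ the set of odd residues represented by~$T'$. The lattice $T_2$ is universal if and only if $|\Lambda|=4$. We call $T_2$ \emph{rigid} if $r_2=0$ and either $j=0$, or $T'$ is odd and $\Lambda\subset\{3,7\}$.

\begin{lemma}\label{lem.univ}
Let $r_2=0$ and let $T'$ be odd.
\begin{enumerate}
\item If $x\in\T[2]$ is odd and not characteristic, then $\Lambda$ contains both classes congruent to $Q(x)$ modulo~$4$. One has $\Lambda+4=\Lambda$ if $j=2$, or if $T''$ has an even orthogonal summand representing $2\bmod4$.
\item If $j=3$, then $|\Lambda|\ge3$, and $|\Lambda|=4$ unless the diagonal entries of $J$ are congruent modulo~$4$.
\item $T_2$ is universal in each of the following cases: $j\ge4$; $j=3$ and some square in $T''$ is not divisible by~$4$; $j=2$ and $Q|_R\ne0$; $T''$ represents all residues modulo~$4$. The last condition holds if $T''$ is odd and $j_1\ge3$.
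\end{enumerate}
\end{lemma}

\begin{proof}
In $T'$ one has $(x+2y)^2=x^2+4(x\cdot y+y^2)$, which gives the first claim. For the others, diagonalize $J$, apply the first claim to the basis vectors and to sums of three of them, and add vectors from $T''(2)$.
\end{proof}

For $v\in\T[2]$ with $v^2=1$, let $U(v)\subset(\Z/8)^\times$ be the set of squares of the lifts $\tilde v\in T_2^\vee$. Then $t_v$ admits $4u$ for each $u\in U(v)$. We call $v$ \emph{flexible} if $|U(v)|=4$.

\begin{lemma}\label{lem.flex}
Let $v\in\T[2]$ and $v^2=1$.
\begin{enumerate}
\item One has $U(v)+4=U(v)$ if $v\notin R$, or if $v\cdot\gamma=0$ for some $\gamma$ of order $4$ with $4\gamma^2$ odd.
\item If $v\notin R$ is not characteristic, then $v$ is flexible.
\item If $r_2\ge4$, or $r_2=2$ and $j>0$, then $v$ is flexible.
\item If $r_2=0$, $T'$ is odd, $v\in R$ and $j_1\ge2$, then either $v$ is flexible or $T_2$ is universal.
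\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add to $\tilde v$ the vector $4\tilde\gamma$, or $4\tilde x$ with $x\in\T[2]$ and $v\cdot x\ne0$. For (2), note also that adding $2\tilde x$ changes $\tilde v^2$ by $4(\tilde v\cdot\tilde x+\tilde x^2)$.

(3) Choose $\tilde v$ orthogonal to the unimodular component. This component represents $2$ and $6$, and it contains $\bU$ if $r_2\ge4$. If $v\notin R$, use~(1). Otherwise choose $\tilde v$ orthogonal to the first two Jordan components; for $j>0$, their sum represents all even residues modulo~$8$.

(4) If $j_1\ge3$, use Lemma~\ref{lem.univ}(3). If $j_1=2$, choose $\tilde v$ with $2\tilde v\in T''$. The orthogonal complement of $2\tilde v$ in $T''$ is odd, so its complement in $T'$ represents all residues modulo~$4$.
\end{proof}

\subsection{The spinor norm}
We normalize the spinor norm by $\theta(t_x)=-x^2/2$. An isometry $g$ of $T$ is \emph{skew}, \emph{i.e.}, it reverses the orientation of positive definite planes, if and only if $\theta(g)<0$. The spinor norms of the elements of $\tO(T_p)$ are units \cite[Chapter VII]{MM}. If $p$ is odd and not critical, each unit is the spinor norm of a product of two reflections in $\tO(T_p)$. The next lemma is also contained in the computations of~\cite{MM}; we give a short proof.

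\begin{lemma}\label{lem.spin}
Let $g\in\tO(T_p)$.
\begin{enumerate}
\item If $p$ is critical, then, up to a reflection in a vector of unit square, $\det g=1$ and $\theta(g)=1$.
\item If $p=2$, $r_2=0$ and $T'$ is even, then $\det g=1$.
\item If $p=2$ and $T_2$ is rigid, then $\theta(g)\in\{1,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Zassenhaus' formula~\cite{Z}: if $1+g$ is invertible, then $\det g=1$ and $\theta(g)=\det\frac12(1+g)$. In case (1), $g$ is the identity on the radical of $T_p/pT_p$, which has codimension at most~$1$. Up to a reflection, $g$ is therefore unipotent modulo~$p$, and the formula applies.

Let $p=2$, $r_2=0$, and let $\Gamma$ be the Gram matrix of~$T'$. Then $g=1+2X\Gamma$ with $X$ integral and $X+X^t=-2X\Gamma X^t$. Hence $\tr X\Gamma=-\tr(X\Gamma X^t\Gamma)$. If $T'$ is even, this trace is even, so $\det g\equiv1\bmod4$. If $j=0$, the trace is divisible by~$4$, so $\theta(g)=\det(1+X\Gamma)\equiv1\bmod4$.

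For $j>0$ in case (3), take an odd vector $e\in T'$ and write $ge=e+2x$. One of $x$, $e+x$ is odd, and $ge=t_xe$ or $ge=t_{e+x}t_ee$, respectively. Reflections in odd vectors lie in $\tO(T_2)$ and have spinor norm $1$ or~$5$. Thus we may assume $ge=e$ and pass to $e^\perp$, which is again rigid.
\end{proof}

We use strong approximation in the following form \cite[101:8, 104:4]{OM}.

\begin{theorem}\label{th.approx}
Let $\sigma_p\in SO(T\otimes\Q_p)$, almost all of them preserving $T_p$. Assume that $\theta(\sigma_p)=s$ for all $p$ and a fixed $s\in\Q^\times$. Then there is $\sigma\in SO(T\otimes\Q)$ such that $\theta(\sigma)=s$ and $\sigma\in\tO(T_p)\sigma_p$ for all~$p$.
\end{theorem}

\section{Projective models of $K3$-surfaces}

\subsection{Homological types}
Let $L=2\bE_8\oplus3\bU$. A \emph{homological type} is an embedding $S\oplus\Z h\subset L$ such that $h$ is primitive and all roots of $L\cap(S\otimes\Q)$ lie in~$S$. Let $M$ be the primitive hull of $S\oplus\Z h$. From now on $T=M^\perp$, so that $\rho=21-\mu$. The following consequence of the Torelli theorem and the surjectivity of the period map is standard; see \cite[Theorem 6.1]{AD} and \cite[Theorems 3.6 and 4.2]{GA1}.

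\begin{theorem}\label{th.reduction}
The components of $\M(S)$ correspond to the isomorphism classes of homological types equipped with an orientation of the positive definite planes in $T\otimes\mathbb{R}$. A component is real if and only if its type has an automorphism that is skew on~$T$. It contains a real model if and only if this automorphism can be chosen involutive.
\end{theorem}

The real model can be chosen with $\operatorname{NS}(X)=M$, by taking a generic period $\omega_++i\omega_-$ with $\omega_\pm$ in the two eigenspaces of the involution. Hence our results also hold for the usual spaces of plane sextics, quartics, or birational models, which are open and dense in unions of components.

\subsection{The kernel}
Put $\cS=-\disc S$, $\cZ=-\disc\Z h$ and
\[
\K=M/(S\oplus\Z h)\subset\cS\oplus\cZ,\qquad\K_0=\K\cap\cS .
\]
Then $\T=\K^\perp/\K$, the group $\K/\K_0$ is cyclic, and $\K$ projects injectively to~$\cS$. An element \emph{touches} a component of $S$ if its coordinate at this component is nonzero. We write $\bD_3=\bA_3$. The discriminant of $\bD_k$, $k$ odd, contributes to $\cS$ a generator $\beta$ of order $4$ with $\beta^2=k/4$.

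Each element of $\cS[2]$ is half the sum of a set of disjoint exceptional curves; their number is its \emph{weight}. By Nikulin~\cite{N1}, an element of order $2$ in $\K_0$ has weight $8$ or~$16$.

Let $C_p$ be the image of $\K$ in $\cS/p\cS$, and put $c_p=\dim C_p$.

\begin{lemma}\label{lem.rank}
One has $r_p\ge20+2c_p-\mu-\ell_p(\cS)$. If equality holds, the kernel of $\K\to C_p$ is contained in $p\K^\perp$.
\end{lemma}

\begin{proof}
The radical of $S/pS$ is dual to $\cS/p\cS$. Choose $x_1,\dots,x_{c_p}$ in this radical and $y_1,\dots,y_{c_p}\in M$ with $x_i\cdot y_k\equiv\delta_{ik}\bmod p$. Together with a complement of the radical in $S/pS$, they span a nondegenerate subspace of $M/pM$ of dimension $\mu-\ell_p(\cS)+2c_p$. Since $\ell_p(\T)$ is the corank of $M/pM$, the inequality follows.

In the case of equality, this subspace is a complement of the radical of $M/pM$. A vector of $M$ with zero image in $C_p$ is orthogonal to all $x_i$ modulo~$p$. Hence it lies in $S+pM^\vee$.
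\end{proof}

\subsection{Symmetries}
Let $G$ be the group of symmetries of the Dynkin diagram of $S$ that fix the $\bE_8$-components and preserve~$\K$ (the action on $\cZ$ being trivial). By Theorem~\ref{th.reduction} and~\cite{N2}:
\begin{itemize}
\item the component is real if and only if a skew isometry of $T$ acts on $\T$ as some $\varphi\in G$;
\item it contains a real model if and only if a skew involution of $T$ acts on $\T$ as some $\varphi\in G$ with $\varphi^2=1$.
\end{itemize}

A \emph{flip} is an involution of a single component of $S$. A \emph{swap} is an involution interchanging two components and fixing the others. Let $G_0\subset G$ be the pointwise stabilizer of~$\K$. It is generated by the flips and swaps that it contains. Indeed, if $g\in G_0$ takes one component to another, the swap defined by $g$ on this pair lies in~$G_0$; if $g$ preserves all components, its restriction to each of them lies in~$G_0$. Since $g\lambda-\lambda\in\K_0$ for $g\in G$ and $\lambda\in\K$, we have $G=G_0$ whenever $\K_0=0$.

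A flip of $\bD_k$, $k\ge3$, or a swap of $2\bA_1$ transposes two curves and acts on $\cS$ as $t_v$, where $v$ is half their sum. This symmetry lies in $G_0$ if and only if $v\in\K^\perp$; then we call $v$ a \emph{$4$-root}. By Lemma~\ref{lem.flex}(2), two non-orthogonal $4$-roots are flexible. We say that the homological type is \emph{free} if $T_2$ is universal or there is a flexible $4$-root.

Table~\ref{tab} lists the flips and swaps that we need. Each of them, if it lies in $G_0$, acts as some $t_\alpha$ at the primes shown and trivially at the other primes. The value admitted is read from~$\alpha^2$. The last two columns are explained in \S\ref{s.char}. An involution in $G$ that acts nontrivially on $\T_3$ only and admits $6$, respectively $12$, at $3$ is said to be of \emph{type $(6)$}, respectively \emph{type $(12)$}.

\begin{table}[ht]
\caption{Flips and swaps; $u$ is odd, and $\chi(u)=\pm1\equiv u\bmod4$}\label{tab}
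\begin{tabular}{lclcc}
\hline
Symmetry & $p$ & admits & $\eps_2$ & $\eps_3$\\
\hline
flip of $\bA_2$, swap of $2\bE_6$ & $3$ & $6$ & $-$ & $-$\\
flip of $\bA_5$ or $\bE_6$, swap of $2\bA_2$ & $3$ & $12\sim30$ & $-$ & $+$\\
flip of $\bA_8$ & $3$ & $18$ & $+$ & $-$\\
flip of $\bA_4$ & $5$ & $20\sim30$ & $+$ & $-$\\
flip of $\bA_9$, swap of $2\bA_4$ & $5$ & $10$ & $+$ & $-$\\
flip of $\bA_6$, swap of $2\bA_6$ & $7$ & $-14$ & $-$ & $+$\\
$t_v$ for a $4$-root $v$ & $2$ & $4u$, $u\in U(v)$ & $-\chi(u)$ & $-$\\
swap of $2\bD_k$, $k$ odd & $2$ & $8u$, $u\equiv k\bmod4$ & $-\chi(k)$ & $+$\\
flip of $\bA_7$ & $2$ & $8u$, $u\equiv3\bmod4$ & $+$ & $+$\\
swap of $2\bA_7$ & $2$ & $112$ & $+$ & $-$\\
swap of $2\bA_5$ & $2$; $3$ & $4u$; $6$ & $\chi(u)$ & $+$\\
flip of $\bA_{11}$ ($u=1$ if $\K=0$) & $2$; $3$ & $4u$; $6$ & $\chi(u)$ & $+$\\
\hline
\end{tabular}
\end{table}

\section{Real structures}

\subsection{Finding real representatives}

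\begin{proposition}\label{pr.lg}
Let $\varphi\in G$, $\varphi^2=1$, and let $P$ be a rational quadratic space with positive inertia index~$1$ and $\dim P\le\rho-3$. Assume that, for each $p$, the action of $\varphi$ on $\T_p$ is induced by an involution of $T_p$ with $(-1)$-eigenspace $P\otimes\Q_p$. Then the component contains a real model.
\end{proposition}

\begin{proof}
By the Hasse--Minkowski theorem, $P$ embeds in $T\otimes\Q$. Let $t_P$ be the involution with $(-1)$-eigenspace~$P$. By Witt's theorem, there are $\sigma_p\in SO(T\otimes\Q_p)$, almost all trivial, such that $\sigma_pt_P\sigma_p^{-1}$ preserves $T_p$ and induces~$\varphi$. Since $\dim P^\perp\ge3$, the spinor norm is surjective on $SO(P^\perp\otimes\Q_p)$ \cite[91:6]{OM}. So we may assume that $\theta(\sigma_p)=1$. With $\sigma$ as in Theorem~\ref{th.approx}, the involution $\sigma t_P\sigma^{-1}$ preserves $T$, is skew, and induces~$\varphi$.
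\end{proof}

In particular, for $\mu\le17$ a real model exists if some $\varphi\in G$ with $\varphi^2=1$ admits the same $d>0$ at all primes. We then say that \emph{$d$ is realized}. The symmetry $\varphi$ will be a product of commuting symmetries, each acting at one prime. A non-critical odd prime not dividing $d$ imposes no condition.

We also need two involutions that are not reflections. For the first one, \emph{cf.} \cite[Proposition 4.5]{GA1}.

\begin{lemma}\label{lem.U}
Let $\mu\le16$, $r_2=0$, and $r_p\ge3$ for all odd~$p$. A real model exists in each of the following cases:
\begin{enumerate}
\item $T'$ contains $\bU$;
\item $T'$ is odd, and some involution $\iota\in G$ acts as $-1$ on an orthogonal summand $\cV\cong\disc_2\bV(4)$ of $\T$ and as $+1$ on~$\cV^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Proposition~\ref{pr.lg} to $P=\bU\otimes\Q$. For odd $p$, the lattice $T_p$ has a summand~$\bU$. In case (1), take $\varphi=1$ and the involution equal to $-1$ on $\bU(2)\subset T_2$.

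In case (2), lift the generators $\xi_1,\xi_2$ of $\cV$. The vectors $4\tilde\xi_i$ span a summand $\bV(4)$ of $T_2$, whose complement contains a vector $y$ with $y^2\equiv2\bmod4$. The vectors $4\tilde\xi_1+2y$ and $4\tilde\xi_2$ span a summand $\bU(4)$. The involution equal to $-1$ on either of these summands acts on $\T_2$ by
\[
x\mapsto x+2(x\cdot2\xi_2)\,2\xi_1+2(x\cdot2\xi_1)\,2\xi_2 .
\]
Hence the one defined by $\bU(4)$ induces~$\iota$.
\end{proof}

\begin{remark}
The real models constructed below for $\mu\le17$ have real points, so they are defined by real equations. Indeed, if $\varphi$ transposes $s$ pairs of curves, the Lefschetz formula gives $\chi(X_{\mathbb{R}})=2(\dim P+s)-20$. We always have either $\dim P=1$ and $s\le8$, or $\dim P=2$ and $s\le4$.
\end{remark}

\subsection{Components that are not real}\label{s.char}
For $\varphi\in\Aut\T$, choose lifts $g_p\in O(T_p)$ and consider the products of Hilbert symbols
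\[
\eps_2(\varphi)=\prod_p(\theta(g_p),-1)_p,\qquad\eps_q(\varphi)=\prod_p(\theta(g_p),-q)_p\quad(q=3,7).
\]
By Lemma~\ref{lem.spin}, $\eps_2$ is a well-defined character if $T_2$ is rigid, and $\eps_q$ is well defined if $T_q$ does not represent~$2$. If $\varphi$ is induced by $g\in O(T)$, the product formula shows that each of these characters equals the sign of $\theta(g)$. Thus we have the following.

\begin{proposition}\label{pr.char}
If one of $\eps_2,\eps_3,\eps_7$ is defined and is trivial on $G$, then the component is not real.\qed
\end{proposition}

The values in Table~\ref{tab} are obtained from $\theta=-d/2$.

\section{Milnor numbers up to $16$}

In this section we prove Theorem~\ref{th.16}. We assume that $\mu\le16$ and that the component has \emph{no real models}, and we show that it is not real.

\subsection{The set-up}
A component of $S$ is \emph{deep} if its discriminant has an element of order~$4$. These are $\bD_k$ with $k$ odd, $\bA_7$, $\bA_{11}$ and $\bA_{15}$. Let $b$ be their number. Both $\cS[2]$ and its dual $\cS/2\cS$ split as $\F_2^a\oplus\F_2^b$, and we call the first summand \emph{shallow}. For the components $\bD_k$ with $k$ odd, we denote the generators by $\beta_i$ and put $v_i=2\beta_i$.

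Write $C=C_2$, $c=c_2$ and $C^\perp=\cS[2]\cap\K^\perp$. Let $c'=\dim(C\cap\F_2^a)$ and $c''=c-c'$. Let $j_C$ be the rank of the bilinear form on $C^\perp$. If $r_2=0$, Lemma~\ref{lem.rank} and the congruence $\mu\equiv a+b\bmod2$ give $\mu+a+b=20+2c+2e$ with an integer $e\ge0$. The projection of $C^\perp$ to $\F_2^a$ has codimension $c'$, and so
\begin{equation}\label{eq.j}
j\ge j_C\ge a-2c'=20-\mu-b+2c''+2e .
\end{equation}
By linear algebra,
\begin{equation}\label{eq.rad}
\text{if $j\le j_C+1$, then the radical of $C^\perp$ maps to $R$.}
\end{equation}

Let $N_1$, $N_2$, $N_4$ be the numbers of components $\bA_1$, $\bA_2$, $\bD_4$, respectively. For any odd $p$, a componentwise check gives
\begin{equation}\label{eq.count}
\mu\ge\ell_2(\cS)+2\ell_p(\cS),\qquad\mu\ge3\ell_2(\cS)+2\ell_p(\cS)-2(N_1+N_4).
\end{equation}
Two components $\bA_1$ are \emph{twins} if their coordinates agree on~$C$; twins give a $4$-root. A component $\bD_4$ always contains a $4$-root if $c\le1$.

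\begin{lemma}\label{lem.even}
Let $r_2=0$, let $T'$ be even with $j\ge2$, and let $r_p\le2$ for some odd~$p$. Then there is a flexible $4$-root.
\end{lemma}

\begin{proof}
Otherwise all $4$-roots lie in $R$, so their classes in $\cS/2\cS$ lie in~$C$. Since $C^\perp$ is even, $C$ also contains the class $\omega$ dual to $x\mapsto x^2\bmod\Z$. This class touches each $\bA_1$, $\bA_5$ and $\bD_6$.

We have $\ell_p(\cS)\ge18-\mu\ge2$. By~\eqref{eq.count}, $\ell_2(\cS)\le12$, so $c\le4$, and
\[
N_1+N_4\ge3c+3(16-\mu),\qquad N_1+4N_4\le12 .
\]
The class of a pair of twins separates them from all other components $\bA_1$. If there are $t$ such pairs, the remaining components $\bA_1$ give distinct functionals on a space of dimension at most $c-t$, all equal to $1$ on~$\omega$. Hence $N_1\le2t+\lfloor2^{c-t-1}\rfloor\le2c$. It follows that $N_4\ge c$ and $6c\le12$.

If $c=2$, then $N_1=4$, $t=2$ and $N_4=2$. But then $C$ is spanned by the twins and does not contain the $4$-roots of~$\bD_4$. If $c=1$, then $C$ is spanned by a $4$-root of a component $\bD_4$, whence $N_1=0$ and $N_4=1$. Both cases are impossible.

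Thus $c=0$, $\omega=0$, $N_1=N_4=0$ and $\mu=16$, and the second inequality in~\eqref{eq.count} is an equality. This forces $S=4\bA_3\oplus2\bA_2$. The form on $(\cS\oplus\cZ)[2]$ has rank at most~$1$, whereas $j\ge2$. So there is $y\in\K^\perp$ with $0\ne2y\in\K$. Then $y\cdot v_i\ne0$ for some $i$, \emph{i.e.}, $v_i\notin R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.3}
If $r_2=0$, $T'$ is odd and $j\ge3$, then the type is free.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.univ}(3), we may assume that $j=3$ and that all squares in $T''$ are divisible by~$4$. Then any $4$-root is flexible by Lemma~\ref{lem.flex}(2). Furthermore, $\ell_8(\T)=\rho-3$, so $\ell_8(\cS)\ge17-\mu$. As $\mu+a+b\ge20$, this forces $S=\bA_7\oplus S'$, where $\rk S'=9$ and the discriminant of $S'$ has $2$-length $\ell\ge3+2c$.

Suppose that there are no $4$-roots, so that $N_1\le2^c$. If $c=0$, there is no $\bD_k$, and $\rk S'\ge11$. If $c=1$, there is no $\bD_4$, and $\rk S'\ge3\ell-2N_1\ge11$. If $c=2$ or $3$, then $\rk S'\ge2\ell-N_1\ge10$. If $c\ge4$, then $\rk S'\ge\ell\ge11$. Each case contradicts $\rk S'=9$.
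\end{proof}

\subsection{Types that are not free}
Assume that the type is not free; in particular, $r_2=0$. If $T'$ is odd, then $j\le2$ by Lemma~\ref{lem.3}. If $T'$ is even and $j>0$, then $T'$ does not contain $\bU$, by Lemmas~\ref{lem.even} and~\ref{lem.U}(1). Hence in this case $J\cong\bV$ and $Q|_R=0$. In all cases, $j\le2$.

If $\ell_8(\cS)\ge2$, then $S=2\bA_7\oplus2\bA_1$ and $c=0$. Then $1\in\Lambda$ by Lemma~\ref{lem.univ}(1), and $2$ is realized. Thus $\ell_8(\cS)\le1$, and so $j+j_1\ge3$.

Suppose that $b\le19-\mu$. By~\eqref{eq.j}, $c''=0$, $j_C\ge1$ and $b\ge2$. So there is a $4$-root $v_1$, and $v_1\in R$ by~\eqref{eq.rad}. Hence $T'$ is odd, and the type is free by Lemma~\ref{lem.univ}(3) or Lemma~\ref{lem.flex}(4). Therefore $b\ge20-\mu$, and $S$ is one of the following:
\[
\begin{array}{ll}
c+e=0:&5\bA_3,\ \ 4\bA_3\oplus\bA_4,\ \ 4\bA_3\oplus2\bA_2,\ \ 3\bA_3\oplus\bD_5\oplus\bA_2,\\
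&3\bA_3\oplus\bD_7,\ \ 3\bA_3\oplus\bA_7,\ \ 2\bA_3\oplus2\bD_5;\\
c+e=1:&5\bA_3\oplus\bA_1,\ \ 4\bA_3\oplus\bA_2\oplus2\bA_1,\ \ 3\bA_3\oplus\bD_5\oplus2\bA_1,\ \ 4\bA_3\oplus\bD_4;\\
c+e=2:&4\bA_3\oplus4\bA_1 .
\end{array}
\]
There are no critical primes, and $\K_0$ is a $2$-group. Since $2$ and $4$ are not realized, $1\notin\Lambda$ and $1\notin U(v)$ for all $4$-roots~$v$. We claim that
\begin{equation}\label{eq.star}
\text{$Q|_R=0$ if $j>0$, \qquad and \qquad $\Lambda=\{3,7\}$ if $T'$ is odd.}
\end{equation}
For $j=2$ this follows from the above and Lemma~\ref{lem.univ}. Let $j=1$. If $j_1\ge3$, then $T''$ is even by Lemma~\ref{lem.univ}(3). If $j_1=2$, then $S=3\bA_3\oplus\bA_7$, and the $4$-root $v_1\in R$ makes the type free. Thus $T''$ is even, and Lemma~\ref{lem.univ}(1) applies.

By~\eqref{eq.rad} and~\eqref{eq.star}, no $v_i$ lies in $C^\perp$ if $j_C\ge1$. As $b\le21-\mu$, inequality~\eqref{eq.j} now gives $e=0$ and leaves two cases.
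\begin{itemize}
\item[(A)] $c''=0$ and $j_C=0$. All $v_i$ are $4$-roots. Either $j=0$, or all $v_i$ are characteristic and $T'$ is odd. In both cases $T_2$ is rigid.
\item[(B)] $c''=1$ and $j_C\ge1$. Changing the signs of the $\beta_i$, we find $\nu\in\K_2$ with all deep coordinates equal to~$1$.
\end{itemize}
In both cases $v_i+v_k\in R$ for all $i,k$.

Let $\cD$ be the kernel of $\K_2\to C$. By Lemma~\ref{lem.rank}, each element of $\cD$ has the form $2y$ with $y\in\K^\perp$. It touches the component of $\beta_i$ if and only if $y\cdot v_i\ne0$. Hence it touches either all components $\bD_k$, $k$ odd, or none of them; if $j=0$, it touches none. In particular, $|\cD|\le2$ unless $S\supset\bA_7$. Considering weights, we also see that
\begin{equation}\label{eq.D}
\text{if $\K_0\cap\cD\ne0$, then $b=4$, $S\not\supset\bA_7$, and $\cD=\langle v_1+v_2+v_3+v_4\rangle$.}
\end{equation}

\begin{lemma}\label{lem.A}
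In case \textup{(A)}, $U(v)=\{3,7\}$ for each $4$-root $v$, and $G=G_0$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that $U(v)+4=U(v)$. If $j>0$, then $v\notin R$ by~\eqref{eq.star}, and Lemma~\ref{lem.flex}(1) applies. Let $j=0$. Since $\cD$ does not touch $\beta_i$, there is a shallow $x_i$ with $\gamma_i=\beta_i+x_i\in\K^\perp$. Lemma~\ref{lem.flex}(1) applies unless $v\cdot\gamma_i\ne0$ for all~$i$. In particular, it applies to each~$v_i$. As $4\gamma_i^2\in U(v_i)$, it follows that $x_i$ is even for each component~$\bA_3$.

Suppose that $v$ is shallow and $v\cdot x_i\ne0$ for all~$i$. Since $x_i$ is even for $\bA_3$, we have $S=4\bA_3\oplus4\bA_1$ or $4\bA_3\oplus\bD_4$. Here $\K_2\cong C$, and $C\subset\F_2^a$ is self-dual. The element of $\K_2$ over $v$ touches all four $\bA_3$ and has weight~$10$. For $4\bA_1$, the element over $1111$ has weight $4$, and the third nonzero element has weight~$10$. So $\K_0=0$, although $\K$ is not cyclic, which is absurd. For $\bD_4$ we also get $\K_0=0$. Then $S^\perp\otimes\Z_2\cong[12,12,12,12]\oplus\bV(2)$, which is incompatible with $\det S^\perp=-2^{10}$. This proves the first claim.

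Now let $\kappa=g\lambda-\lambda\ne0$ for some $g\in G$, $\lambda\in\K_2$. By~\eqref{eq.D}, $S\not\supset\bA_7$, so $\K_2$ is elementary. We show that $c=2$ and that $\K_0$ contains an element $\kappa'$ with shallow part $1111$.

If $\kappa\notin\cD$, then $g$ acts nontrivially on~$C$. So $c=2$, $C=\langle1100,0011\rangle$, and we take $\kappa'=\kappa$. If $\kappa\in\cD$, then $\kappa=\sum v_i$. Hence $g$ moves each deep component, and $\lambda$ touches exactly two of them. Thus $c\ge1$, and all deep components are~$\bA_3$. If $c=1$, then $y=\sum\beta_i$ lies in $\K^\perp$ and is an even element of $\T[2]$ with $y\cdot v_1\ne0$. This makes $v_1$ flexible. So $c=2$, $|\K_2|=8$ and $|\K_0|\ge4$. Any $\kappa'\in\K_0\smallsetminus\cD$ is as required, because both $\kappa'$ and $\kappa'+\kappa$ have weight~$8$.

The element $\kappa'$ touches two components $\bA_3$, say those of $\beta_1,\beta_2$. Since $\beta_1+\beta_3$ is orthogonal to $\cD$, there is a shallow $x$ with $z=\beta_1+\beta_3+x\in\K^\perp$. From $z\cdot\kappa'=0$ we see that $x$ is odd, so $z^2\in\Z$. Then $\tilde v_1+2\tilde z$ is a lift of $v_3$ whose square is $\tilde v_1^2+2\bmod4$. This contradicts the first claim.
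\end{proof}

\begin{lemma}\label{lem.B}
In case \textup{(B)}, $T_2$ is rigid, $U(v)=\{3,7\}$ for each $4$-root $v$, and $G=G_0$.
\end{lemma}

\begin{proof}
Here $\cD=\langle2\nu\rangle$, and $r_p\ge3$ for all odd~$p$. Whenever $\beta_1,\beta_2,\beta_3$ belong to components $\bA_3$, put $\cV=\langle\beta_1-\beta_2,\beta_2-\beta_3\rangle$ and $\sigma=\beta_1+\beta_2+\beta_3$. Then $\langle\beta_1,\beta_2,\beta_3\rangle=\cV\oplus\langle\sigma\rangle$.

Let $c=1$. Then $\K_2=\langle\nu\rangle$, and $C^\perp$ projects onto~$\F_2^a$. A component $\bD_4$ would contain a flexible $4$-root. So $S\supset\bA_1$, $T'$ is odd, and $T_2$ is rigid. All $4$-roots are shallow and lie outside $R$, so $U(v)=\{3,7\}$.

If $\K_0\ne0$, then $2\nu\in\K_0$ and $b=4$. Let $\iota$ be the product of the four deep flips. An element $z=k\sigma+l\beta_4+\cdots$ of $\cV^\perp\cap\nu^\perp$ has $k\equiv l\bmod2$, whence $\iota z-z=2k\nu\in\K$. So $\iota\in G$, and Lemma~\ref{lem.U}(2) gives a real model. Thus $\K_0=0$ and $G=G_0$.

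It remains to exclude $c=2$. Let $C\cap\F_2^4=\langle s\rangle$, and let $t$ be the shallow part of~$\nu$. Since $j_C\le2$, the weight of $s$ is even. Each shallow $x\perp s$ gives an element $x$ or $x+v_1$ of $C^\perp$, according as $x\perp t$ or not. If $s=1111$, two equal coordinates of $t$ give a flexible $4$-root. So $s=1100$. Then $T'$ is odd, and~\eqref{eq.star} forces $t_3=t_4=1$ and $t_1\ne t_2$.

Consequently, an element of $\K_2$ with odd deep coordinates has an $\cS$-component of square $9/2$, and it is not in~$\K_0$. As $\K/\K_0$ is cyclic, $\K_0$ contains an element over~$s$. This element has weight $8$, so it is $\kappa=v_1+v_2+v_3+s$ after renumbering, and $\K_2=\langle\kappa,\nu\rangle\subset\cV^\perp$. Let $\iota$ flip the first three $\bA_3$ and swap the first two~$\bA_1$. For $z=k\sigma+\cdots\in\cV^\perp\cap\kappa^\perp$ we have $\iota z-z=k\kappa$. Again Lemma~\ref{lem.U}(2) gives a real model.
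\end{proof}

Thus $\eps_2$ is defined, and $G$ is generated by flips and swaps. By Table~\ref{tab} and Lemmas~\ref{lem.A} and~\ref{lem.B}, only three kinds of generators can have $\eps_2=-1$. Each of them yields a real model.
\begin{itemize}
\item A swap of $2\bD_5$. Here $c=0$, and $8$ is realized, by~\eqref{eq.8} with $x$ a $4$-root of one of the two components.
\item A swap of $2\bA_2$. Here $c=0$, and its product with $t_{v_1}$ realizes~$12$.
\item A flip of $\bA_2$. If $T'$ is odd, $6$ is realized. If $j=0$, then $|\K_2|\le2$, so $G_0$ contains a swap of $2\bA_3$. By~\eqref{eq.8}, the product of the two symmetries realizes~$24$.
\end{itemize}
Hence $\eps_2$ is trivial on $G$, and the component is not real.

\subsection{Free types}
Assume now that the type is free. If there are no critical primes, $2$ or $4$ is realized. If a prime $p\ge5$ is critical, Lemma~\ref{lem.rank} gives $p=5$, $S\supset3\bA_4$ and $\K_5=0$, and no other prime is critical. Then $10$ or $20$ is realized. So $3$ is the only critical prime, and
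\[
\mu+\ell_3(\cS)\ge19+2c_3 .
\]
In particular, $\ell_3(\cS)\ge3$ and $c_3\le2$. From $\mu\ge2N_2+5(\ell_3(\cS)-N_2)$ we get $3N_2\ge10c_3-1$.

There is a symmetry of type $(12)$. Indeed, if $c_3=0$, then $\K_3$ can touch only $\bA_8$, and $S$ contains $\bA_5$, $\bE_6$ or $2\bA_2$. If $c_3=1$ or $2$, then $N_2\ge3$ or $N_2\ge7$, respectively. So two components $\bA_2$ have the same coordinate function on $\K$ up to sign, and they can be swapped.

Since $12$ is not realized, $3\notin U(v)$ for all $4$-roots~$v$. Hence $T_2$ is universal. Since $2$, $6$, $18$ and $30$ are not realized either, $T_3$ does not represent~$2$, there is no symmetry of type $(6)$, and $G_0$ contains no flip of $\bA_8$ or~$\bA_4$. We show that $\eps_3$ is trivial.

If $c_3=0$, then $N_2=0$, so $S=3\bA_5\oplus\bA_1$ or $2\bA_5\oplus\bE_6$. Then $\K_0=0$, and Table~\ref{tab} gives $\eps_3=1$.

Let $c_3\ge1$, so that $\ell_3(\cS)\ge5$. The weights in $\cS[2]$ do not exceed $\mu-2\ell_3(\cS)\le6$, and the groups $\cS_p$, $p\ge5$, have order at most~$p$. So $\K_0$ is a $3$-group.

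Suppose that $\kappa\in\K_0$ has order~$3$. The components $\bA_2$, $\bA_5$, $\bE_6$, $\bA_8$ touched by $\kappa$ contribute, respectively, $\frac23$, $\frac43$, $\frac43$, $2$ to the minimal absolute value of the square of its lifts. This value is even, greater than $2$ and less than $6$, so it is~$4$. There are two possibilities.
\begin{itemize}
\item $c_3=1$. As no $\bA_2$ can be flipped, $\kappa$ touches all of them. So its support is $6\bA_2$, $4\bA_2\oplus\bA_5$ or $4\bA_2\oplus\bE_6$, and $\K_3=\langle\kappa\rangle$.
\item $c_3=2$. Then $N_2\ge7$, the support is $6\bA_2$, and $\K_3=\langle\kappa,\eta\rangle$.
\end{itemize}
Choose generators so that all nonzero coordinates of $\kappa$ are~$1$, and divide the components $\bA_2$ in its support into pairs. In the second case, do this so that the three pairs of coordinates of $\eta$ have equal sums. This is possible: since $\eta\perp\kappa$, the multiplicities of the three residues among the six coordinates are $(6,0,0)$, $(3,3,0)$, $(4,1,1)$ or $(2,2,2)$, up to order.

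Let $\tau$ transpose each pair. The symmetry equal to $-\tau$ on the support of $\kappa$, and to the identity elsewhere, preserves~$\K$. It acts on $\T$ as $t_\alpha$, where $\alpha=(1,1,-1,-1,0,\dots)$ and $\alpha^2=\frac23\bmod2\Z$. So it is of type $(6)$, a contradiction. Thus $\K_0=0$ and $G=G_0$.

By Table~\ref{tab}, it remains to show that there are no $4$-roots. If $r_2=0$, then~\eqref{eq.count} gives $N_1+N_4\ge3+3c$, while $N_1+4N_4\le6$. So either $c=1$ and $N_1=6$, or $c=0$ and $S$ contains $3\bA_1$ or~$\bD_4$. In each case there are two non-orthogonal, hence flexible, $4$-roots, which is impossible.

Let $r_2>0$, and let $v$ be a $4$-root. By Lemma~\ref{lem.flex}(3), $r_2=2$ and $j=0$. Then $\ell_4(\T)\ge3$, so $b\ge2$ and $S=5\bA_2\oplus2\bA_3$. Now Lemma~\ref{lem.rank} is an equality with $c=0$, so $\K_2\subset2\K^\perp$. Since $j=0$, the group $\K$ does not touch the components~$\bA_3$. Hence $v=2\beta_i$ with $\beta_i\in\K^\perp$, and $3\in U(v)$, a contradiction. This completes the proof of Theorem~\ref{th.16}.\qed

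\section{Applications}

In \S\ref{s.exc}--\S\ref{s.18} the strata are nonspecial: $\K=0$, $\T=\cS\oplus\cZ$ and $G=G_0$.

\subsection{The two exceptional series}\label{s.exc}
Let $S=2\bA_5\oplus\bE_7$ and $m=1$, or let $S=2\bA_5\oplus\bA_7$ and $m=4$. The lattice
\[
[6,6,-2m,-2n],
\]
with basis $e_1,\dots,e_4$, has discriminant $\cS\oplus\cZ$. Here $e_1,e_2$ correspond to $2\bA_5$, $e_3$ to the last component of~$S$, and $e_4$ to~$\cZ$. So the stratum is nonempty, and $T$ is in the genus of this lattice.

If $3\mid n$, then $T_3$ does not represent $2$ and $\eps_3$ is trivial, so no component is real. Let $3\nmid n$; then there are no critical primes. Modulo~$8$, the form $[3,3,-1]$ represents all residues except~$1$, and $[3,3,-4]$ represents all except $1$ and~$5$. Hence $2$ is realized unless
\[
m=1,\ 8\mid n\qquad\text{or}\qquad m=4,\ 4\mid n .
\]
These are the cases listed in Theorem~\ref{th.17}, and we assume from now on that one of them holds.

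\emph{The homological type is unique.} By Miranda and Morrison \cite[Chapter VIII]{MM}, the primitive embeddings of $M$ in $L$, up to $O(L)$, are enumerated by the quotient of $\prod_p\bigl(\{\pm1\}\times\Z_p^\times/(\Z_p^\times)^2\bigr)$ by the groups $(\det,\theta)(\tO(T_p))$ and the diagonal subgroup $\{\pm1\}\times\{\pm1\}$. The factors with $p$ odd are killed, since $p$ is not critical. As $T_2$ represents $6$ and $14$, the group $(\det,\theta)(\tO(T_2))$ contains $(1,5)$. So the quotient is trivial, and we may take $T=[6,6,-2m,-2n]$.

\emph{The stratum is real.} Let $\varphi$ be the flip of one $\bA_5$. At each $p$ it is induced by a product $\sigma_p$ of two reflections in vectors of squares $6$ and $14$ (for $p=2$) or $2$ and $-6$ (for $p$ odd). Then $\theta(\sigma_p)=-3$ for all~$p$. Theorem~\ref{th.approx} gives a skew isometry of $T$ inducing~$\varphi$. Thus $\M_1(S)$ is connected and real.

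\emph{There are no real models.} Suppose that a skew involution $g$ of $T$ induces $\varphi\in G$. All products below are taken in $T(\frac12)$. Let $V$ be the rational $(-1)$-eigenspace of $g$; it has signature $(1,r-1)$. Put
\[
B=0,\quad[-3],\quad[-3,-3],\quad\text{or}\quad[-6]
\]
according as $\varphi$ acts on $2\bA_5$ as the identity, one flip, two flips, or a swap.

For odd $p$, the lattice $V\cap T_p$ is an orthogonal summand of $T_p$, and its discriminant is the $(-1)$-eigenspace of $\varphi$ on~$\T_p$. So $V\otimes\Q_p$ is the sum of $B\otimes\Q_p$ and a form with unit entries if $p=3$, and it has unit entries if $p\ge5$. Furthermore, $\det V=\pm\theta(g)$ has odd $2$-adic valuation exactly when $\varphi$ involves a swap, see Table~\ref{tab}. Therefore $V$ and $B$ have the same residues at all primes, and they differ in the Witt group of $\Q$ by a multiple of $[1]$ \cite[IV.2]{MH}.

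We have $r\ge\dim B$. Equality would give $V\otimes\Q_3\cong B\otimes\Q_3$ and $\det V=-\det B$, which is impossible. Comparing signatures, we obtain
\begin{equation}\label{eq.V}
V\cong B\oplus[1]\oplus[-1,\dots,-1].
\end{equation}

Since $\varphi$ fixes $\cZ$, the $g$-invariant vector $f_4=\frac12(e_4+ge_4)$ lies in $e_4+nT$. If $m=1$, then $f_4^2/e_4^2\equiv1\bmod8$. By Witt's theorem, $V\otimes\Q_2$ embeds in $[3,3,-1]\cong[-1,-1,-1]$. This form does not represent $1$ over $\Q_2$, contrary to~\eqref{eq.V}.

Let $m=4$. Then $g$ also has an eigenvector $f_3=\frac12(e_3\pm ge_3)=e_3+4x$, $x\in T$. The vectors $f_3,f_4$ span an invariant orthogonal summand of~$T'$. Its complement $J$ is an odd unimodular binary lattice, and all odd squares in $J$ are $3\bmod4$. The action of $g$ on $J/2J$ is that of $\varphi$ on $\T[2]/R$.

If $\varphi$ involves no swap, this action is trivial, so $J$ is the sum of its eigenlattices. Then $V\otimes\Q_2$ has a diagonal form with all entries $3\bmod4$. On the other hand, \eqref{eq.V} has one, two or three entries equal to $1\bmod4$, the rest being~$-1$. For $2$-adic forms of a given rank with unit entries, the number of entries equal to $1\bmod4$ is determined modulo $4$ by the determinant and the Hasse invariant. This is a contradiction.

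If $\varphi$ involves a swap, the $(-1)$-eigenlattice of $J$ is generated by a vector $w\in e_1+e_2+2T'$. As $r\ge2$, we have $f_3\in V$ and $V\cong[-6,1]$. The relation $f_3\cdot w=0$ implies that $x\cdot w$ is even. Since $w$ is characteristic, $x^2$ is even, and so $f_3^2\equiv-4\bmod32$. Thus $[-6,1]$ represents $-1$ over~$\Q_2$. This contradicts $(6,-1)_2=-1$.

Finally, for $n=4$ a general member has $\operatorname{NS}(X)=S\oplus\Z h$, so the degrees of all its curves are divisible by~$8$. By Saint-Donat~\cite{SD}, its projective model is an intersection of three quadrics.

\subsection{Proof of Theorem~\ref{th.17}}
For $\mu\le16$ we use Theorem~\ref{th.16}. For $\mu=19$, any skew isometry of the definite binary lattice $T$ is a reflection, and $G$ acts on $\cS$ faithfully; this is the argument of \cite[Proposition 4.6]{GA1}.

Let $\mu=17$, with $S$ not as in \S\ref{s.exc}. We show that a real model exists or the component is not real. We have $\ell_2(\cS)\in\{1,3\}$, and $r_2=0$ if and only if $\ell_2(\cS)=3$. A critical prime $p$ has $\ell_p(\cS)\ge2$.

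\subsubsection{Types that are not free}
Here $\ell_2(\cS)=3$. If $T'$ is even and $j>0$, then $S$ has a component $\bD_{4k}$, whose $4$-roots are flexible.

Suppose that $T'$ is odd and $S$ has a component $\bD_k$, $k$ odd, or $\bA_{11}$. Then $Q|_R\ne0$, so $j=1$, and $S$ has a second deep component. If it is $\bA_7$, then $T''$ represents all residues modulo~$4$. Otherwise Lemma~\ref{lem.flex}(4) applies. In both cases the type is free.

Three possibilities remain.

\smallskip
(a) \emph{$j=0$.} Then $T_2$ is rigid, and $S=S_1\oplus S_0$, where $S_1$ has three deep components and $\det S_0$ is odd. If $S$ contains $2\bA_2$ or $\bE_6$, then it contains $\bA_3$, and $12$ is realized. Otherwise there are no critical primes, except possibly for $S=3\bA_3\oplus2\bA_4$. If $S$ has a component $\bD_5$ or $\bD_9$, then it has another $\bD_k$ with $k$ odd, and $4$ is realized by Lemma~\ref{lem.flex}(1).

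In the remaining cases, the deep components have ranks $3\bmod4$, and $\rk S_0\in\{0,4,8\}$. If $S\supset\bA_2$, then $S\supset2\bA_3$, and $24$ is realized by~\eqref{eq.8}. Otherwise $S_0$ is $0$, $\bA_4$, $2\bA_4$, $\bA_8$ or $\bE_8$, and $\eps_2$ is trivial by Table~\ref{tab}.

\smallskip
(b) \emph{$T'$ is odd, and the deep components are $\bA_7$ or $\bA_{15}$, at least one being present.} For $S=\bA_{15}\oplus2\bA_1$, the value $2$ is realized. Let $S\supset\bA_7$. By Lemma~\ref{lem.univ}(1), $\Lambda=\{1,5\}$ or $\{3,7\}$. If $S\supset\bA_2$, the flips of $\bA_7$ and $\bA_2$ realize $24$, by~\eqref{eq.8} with $x$ odd.

Assume that there is no~$\bA_2$. If $\Lambda=\{1,5\}$, there is no $\bA_5$ either, so $3$ is not critical. Then $2$ is realized, or $10$ if $S\supset2\bA_4$. If $\Lambda=\{3,7\}$, there are no components $\bA_1$, $\bA_9$, $\bD_{10}$, $\bD_{4k}$, and the only set left is $\bA_7\oplus\bD_6\oplus\bA_4$. The $4$-root of $\bD_6$ is not in~$R$. So either $4$ is realized or $\eps_2$ is trivial.

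\smallskip
(c) \emph{$T'$ is odd and there are no deep components.} Then $j=3$, and any $4$-root would be flexible. So $S$ has three components of even determinant, at most one of them~$\bA_1$. By Lemma~\ref{lem.univ}(2), they are all among $\bA_1,\bA_9$ or all among $\bA_5,\bA_{13},\bE_7$. The only set left is $3\bA_5\oplus\bA_2$, and $6$ is realized.

\subsubsection{Free types}
Put $d_0=2$ if $T_2$ is universal, and $d_0=4$ otherwise. Then a single symmetry, trivial at the odd primes, admits all $d_0u$, $u\in\Z_2^\times$, at~$2$.

Suppose that $7$ is critical. Then $S=2\bA_6\oplus S'$ with $\rk S'=5$, and $r_7=1$. Comparing determinants, we see that the unimodular component of $T_7$ is $[-|\det S'|]$. It represents $2$ and $4$ unless $S'$ is
\[
2\bA_2\oplus\bA_1,\quad\bD_5,\quad\bD_4\oplus\bA_1\quad\text{or}\quad\bA_3\oplus2\bA_1 .
\]
If it does, $d_0$ is realized. For $S'=2\bA_2\oplus\bA_1$, the value $6$ is realized. In the last three cases $\eps_7$ is trivial, since $(7,-7)_7=1$ and $-7$ is a square in~$\Q_2$.

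Now let all critical primes be among $3$ and~$5$. If $5$ is critical, $S$ contains $2\bA_4$ or $\bA_4\oplus\bA_9$, so both square classes of valuation $1$ are admitted at~$5$. The same holds at $3$ if $S$ contains
\begin{equation}\label{eq.both}
2\bA_2,\quad\bA_2\oplus\bA_5,\quad\bA_2\oplus\bE_6\quad\text{or}\quad2\bE_6 .
\end{equation}
In these cases, and when $3$ is not critical, the product of $d_0$ and the critical primes is realized. So assume that $3$ is critical and $S$ contains none of~\eqref{eq.both}. Then $5$ is not critical, by rank.

\smallskip
(d) \emph{$S$ has a component $\bA_5$ or $\bE_6$.} Then there is a symmetry of type $(12)$. If $3\in U(v)$ for some $4$-root $v$, then $12$ is realized. So we may assume that this is not the case; then $T_2$ is universal. If $T_3$ represents $2$, or $S$ has a component $\bA_8$ or $\bA_4$, then $2$, $18$ or $30$ is realized, respectively. Otherwise $\eps_3$ is defined, and it is trivial provided that there are no $4$-roots.

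Suppose that $v$ is a $4$-root. Then $S\ne\bE_6\oplus\bA_{11}$, so $S\supset\bA_5$. The element of order $2$ of $\bA_5$ is odd and orthogonal to $v$, so $v$ is not characteristic. Since $v$ is not flexible, $v=2\beta$ for a component $\bD_k$ with $k\in\{3,5,7\}$, and $S=\bD_7\oplus2\bA_5$ if $k=7$. For each shallow $y$ we have $k+2Q(y)=4(\beta+y)^2\in U(v)$. Taking $y$ supported on zero, one or two components $\bA_5$, respectively, we get $3\in U(v)$, a contradiction.

\smallskip
(e) \emph{$S$ has no component $\bA_5$ or $\bE_6$.} Then $S$ has a component $\bA_2$ or~$\bA_8$. If $T_2$ is universal, $6$ or $18$ is realized. Otherwise there is a flexible $4$-root, $\ell_2(\cS)=3$, and $S$ contains $\bA_2\oplus\bA_8$ or $\bA_2\oplus\bA_{11}$. Here $r_3=1$. If $T_3$ represents $4$, this value is realized; so let $T_3$ represent~$2$.

If $T'$ is odd, then either $j=3$, or $j=1$ and $j_1\ge2$ with $T''$ odd. In both cases $|\Lambda|\ge3$, so $2$ or $6$ is realized. If $T'$ is even, then
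\[
S=\bA_2\oplus\bA_8\oplus\bD_4\oplus\bA_3\quad\text{or}\quad S=\bA_2\oplus\bA_{11}\oplus\bD_4 .
\]
Let $g\in O(T)$ induce an element of~$G$. By Lemma~\ref{lem.spin}(2) and Table~\ref{tab}, $\det g=(\theta(g),-3)_2$. At the prime $3$, the isometry $g$ is a product of reflections in vectors of squares $2$, $6$, $18$ and an element with $\det=\theta=1$. Hence also $\det g=(\theta(g),-3)_3$. At all other primes $\theta(g)$ is a unit. By the product formula $\theta(g)>0$, so the component is not real. This completes the proof of Theorem~\ref{th.17}.\qed

\subsection{Proof of Theorem~\ref{th.18}}\label{s.18}
Since $3\mid n$, Theorem~\ref{th.17} lets us assume that $\mu=18$. Put $D=\det S$; all prime factors of $D$ divide~$n$. Let a skew isometry $g$ of $T$ induce $\varphi\in G$, and put $s=\theta(g)<0$. Then $s$ is a unit at each $p\nmid2D$.

For $p\mid2D$, write $T_p=N\oplus\Z_pe$, where $e^2=-2n$ and $e/2n$ generates~$\cZ_p$. Then $\det N=D$ up to squares. As $\varphi$ fixes $\cZ$, we have $f=\frac12(e+ge)\in e+nT_p$. Hence $f^2/e^2\equiv1\bmod n$ is a square, and $t_f$ preserves $T_p$ and acts on $\T_p$ in the same way as~$t_e$. Moreover, $t_ft_ee=ge$. Thus $g_p=t_et_fg$ lies in $O(N)$, induces $\varphi$, and has the same determinant and spinor norm as~$g$.

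If $\det g=1$, then $(s,-D)_p=1$ for all $p$, because the spinor norms of rotations of $N$ are norms from $\Q_p(\sqrt{-D})$. This contradicts $s<0$. So each $g_p$ is a reflection. Therefore $\varphi^2=1$, and $\varphi$ admits $d=-2s$ at all $p\mid2D$. It admits $d$ at the other primes as well, since they are not critical.

Now follow the proof of Proposition~\ref{pr.lg} with $P=[d]$. This time $P^\perp$ is binary, and the spinor norms of its local rotations are the norms from the real quadratic field $F=\Q(\sqrt\Delta)$, $\Delta=2nDd$. The prime $q$ is ramified in $F$ and is not critical. Multiplying $\sigma_q$ on the left by a rotation in $\tO(T_q)$, we can achieve $\prod_p(\theta(\sigma_p),\Delta)_p=1$. By class field theory, the id\`ele $(\theta(\sigma_p))$ is then the product of a rational number and a norm from~$F$. Multiplying the $\sigma_p$ on the right by rotations of $P^\perp\otimes\Q_p$, we make all $\theta(\sigma_p)$ equal to this rational number. Theorem~\ref{th.approx} now gives a skew reflection of $T$ inducing~$\varphi$.\qed

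\subsection{Proof of Proposition~\ref{pr.19}}
Let $S=4\bA_4\oplus\bA_3$, and let $\gamma_1,\dots,\gamma_4\in\cS$, $\gamma_i^2=\frac45$, be the standard generators of $\cS_5$. Let $\tilde S$ be the extension of $S$ by
\[
\kappa=\gamma_1+\gamma_2+2\gamma_3+2\gamma_4 .
\]
The shortest vectors in each nontrivial coset of $S$ in $\tilde S$ have square $-4$, so there are no new roots. The form $-\disc\tilde S$ is generated by the pairwise orthogonal elements $\beta$, $\gamma_1-\gamma_2$, $\gamma_3-\gamma_4$, of squares $\frac34$, $\frac85$, $\frac85$.

Consider the lattice
\[
W=\{(x,y,z)\in\Z^3\mid x+y+z\equiv0\bmod2\}
\]
with the form $x^2+5y^2+5z^2$. Its discriminant is generated by $(\frac12,\frac12,\frac12)$ and $(0,\frac25,\pm\frac25)$, which have the same orders, squares and products as the three elements above. Gluing $\tilde S$ and $W$ accordingly gives~$L$. Take $h=(1,1,0)$, so that $h^2=6$.

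The group $O(W)$ is generated by the sign changes and the transposition of $y$ and~$z$. The only nontrivial element fixing $h$ is $t\colon z\mapsto-z$, and it is skew on~$T$. On the discriminant, $t$ reverses $\beta$ and interchanges $\gamma_1-\gamma_2$ with $\gamma_3-\gamma_4$. The same action is induced by the flip of $\bA_3$ combined with
\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)\mapsto(\gamma_3,\gamma_4,-\gamma_2,-\gamma_1),
\]
which takes $\kappa$ to $-2\kappa$. So the component is real.

On the other hand, an involution of $\tilde S$ takes $\kappa$ to $\pm\kappa$. Hence it preserves the pair formed by the first two components $\bA_4$, and it takes $\gamma_1-\gamma_2$ to $\pm(\gamma_1-\gamma_2)$. Therefore the type has no involutive skew automorphism.\qed

\end{document}
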